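\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\oo}{{\omega_1}}

\title{Separating weak versions of separability without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soukup, Soukup and Spadaro forced a first-countable space whose dense subspaces tell apart $d$-, $D$-, $nwd$- and $NWD$-separability. We give a short, self-contained proof of their theorem by constructing such a space from CH. The same method works with a large continuum, and it yields a first-countable ZFC example answering one of their questions.
\end{abstract}
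\maketitle

\section{Introduction}

One can weaken separability by asking for a dense set made of countably many small pieces. A space is \emph{$d$-separable} if it has a $\sigma$-discrete dense subset, and \emph{$nwd$-separable} if it has a meager one. Both notions have selective forms. A space is \emph{$D$-separable} \cite{BMS} if, given dense sets $D_n$ for $n<\omega$, one can choose discrete sets $E_n\subseteq D_n$ with dense union. Choosing nowhere dense sets instead defines \emph{$NWD$-separability} \cite{SSS}.

In a separable Fr\'echet space such a selection is always possible, even with finite sets \cite{BD}. The main theorem of D.~Soukup, L.~Soukup and S.~Spadaro \cite[Example 5.2]{SSS} shows that this has no analogue for the weaker properties: consistently, the dense subspaces of one first-countable space of size $\oo$ distinguish all four notions. Their proof, the only one we know of, adds the topology by a ccc poset of finite approximations and controls it with a two-part amalgamation lemma for isomorphic conditions. The selective properties are then obtained from $\omega_2$ further Cohen reals and a theorem on finite unions.

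Our proof needs none of these tools. We work inside a product $B\times 2^\omega$, where $B$ is a Luzin space. Two of the three dense pieces are countable unions of horizontal lines, and the third is the graph of a function. One new neighborhood at each point of the first piece makes its lines discrete without changing which sets are dense or nowhere dense. A single selection argument then gives all the positive properties.

The ingredients come from earlier work, although we prove everything that the main theorem needs. The new neighborhoods are a variant of McAuley's bow-ties \cite{Mc}. Claims \ref{cl:select} and \ref{cl:discrete} adapt the treatment of products with the rationals in \cite[Lemma 4.2 and Example 4.3]{SSS}. The Luzin space is produced by the method of van Douwen, Tall and Weiss \cite{DTW}, using the topology of Pixley and Roy \cite{PR}.

In Section \ref{prod}, we carry out the part of the construction which takes place in ZFC. In Section \ref{ch}, we find $B$ and the graph under CH, which completes the proof of the main theorem.

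Section \ref{more} contains two additions that this proof does not use. We obtain the same theorem with a large continuum, as in the model of \cite{SSS}. We also show that all the separations occur among first-countable spaces in ZFC, if spaces of size $\mathfrak c$ are allowed.

\section{A refinement of the product topology}\label{prod}

All spaces are Hausdorff. Three elementary facts will be used without mention. A subset of a dense subspace is dense (nowhere dense) in that subspace iff it is so in the whole space. Discrete subsets of a crowded space are nowhere dense. Finally, a dense subspace of a $D$-separable ($NWD$-separable) space is $d$-separable ($nwd$-separable), as one sees by taking a constant sequence of dense sets.

Let $C=2^\omega$, and let $\{I_n:n<\omega\}$ list its nonempty clopen subsets. Fix disjoint countable dense sets $Q_0,Q_1\subseteq C$ and put $Q=Q_0\cup Q_1$. Given a space $B$, we write
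$$T=B\times Q_0,\qquad Y=B\times Q_1.$$

\begin{lemma}\label{lm:bow}
Let $B$ be first-countable and $0$-dimensional. The product topology $\tau$ on $B\times C$ has a first-countable, $0$-dimensional refinement $\rho$ such that
\begin{enumerate}[(a)]
\item $\tau$ and $\rho$ have the same dense sets and the same nowhere dense sets;
\item points outside $T$ have the same neighborhoods in $\tau$ and in $\rho$;
\item $B\times\{q\}$ is $\rho$-discrete for each $q\in Q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t=(b,q)\in T$, take a decreasing clopen local base $\{U_n:n<\omega\}$ at $b$ and put
$$R_n=U_n\times\{r\in C: r\text{ first differs from $q$ at }n\},\qquad W_t=\{t\}\cup\bigcup_{n<\omega}R_n.$$
The sets $R_n$ are nonempty and $\tau$-clopen, and every $\tau$-neighborhood of $t$ contains all but finitely many of them. Hence $W_t$ is $\tau$-closed.

Let $\rho$ be generated by $\tau$ and all the sets $W_t$. As $W_t\setminus\{t\}\in\tau$, the set $W_t$ gives no new neighborhood to any point other than $t$. This proves (b). It also shows that the sets $W_t\cap O$, with $O$ in a countable $\tau$-clopen local base at $t$, form a $\rho$-clopen local base at $t$. So $\rho$ is first-countable and $0$-dimensional. Each $W_t\cap O$ contains some $R_n$, so $\tau\setminus\{\emptyset\}$ is a $\pi$-base for $\rho$, which gives (a). Lastly, $W_t\cap(B\times\{q\})=\{t\}$ gives (c).
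\end{proof}

\begin{proposition}\label{pr:main}
Let $B$ be a nonempty, crowded, first-countable, $0$-dimensional space, and let $Z\subseteq B\times(C\setminus Q)$ be dense in $B\times C$. Suppose that in both $B$ and $Z$ every meager set is nowhere dense. Give $X=Z\cup T\cup Y$ the topology induced by $\rho$. Then $Z$, $T$ and $Y$ are disjoint dense subspaces of $X$, and
\begin{enumerate}[(1)]
\item $T$ is $D$-separable;
\item $Y$ is $NWD$-separable and not $d$-separable;
\item $Z$ is not $nwd$-separable;
\item $T\cup Z$ is $d$-separable and not $NWD$-separable;
\item $Y\cup Z$ is $nwd$-separable, and neither $d$-separable nor $NWD$-separable;
\item $T\cup Y$ is $d$-separable and $NWD$-separable, and not $D$-separable.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lm:bow}(a), density and nowhere density may be checked in the product topology. In particular, the three pieces are dense.

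\begin{claim}\label{cl:select}
If $D_n\subseteq T\cup Y$ is dense for each $n<\omega$, then there are nowhere dense sets $E_n\subseteq D_n$ with dense union such that each $E_n\cap T$ is $\rho$-discrete.
\end{claim}

\begin{proof}[Proof of the claim]
Fix $n$. The countably many sets $A_q=\{b:(b,q)\in D_n\}$, for $q\in Q\cap I_n$, have dense union in $B$. Since meager subsets of $B$ are nowhere dense, their traces on a nonempty open set cannot all be nowhere dense. Take a maximal disjoint family $\mc V$ of nonempty open sets $V\subseteq B$ for which there is $q_V\in Q\cap I_n$ with $A_{q_V}$ dense in $V$. By what we just said, $\bigcup\mc V$ is dense in $B$. Let
$$E_n=D_n\cap\bigcup_{V\in\mc V}\bigl(V\times\{q_V\}\bigr).$$
The disjoint open sets $V\times C$ cover $E_n$, and the part of $E_n$ in each of them lies on one line $B\times\{q_V\}$. So $E_n$ is nowhere dense, and $E_n\cap T$ is $\rho$-discrete by Lemma \ref{lm:bow}(c).

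The set $E_n\subseteq B\times I_n$ has dense projection to $B$, so it meets $U\times I_n$ for every nonempty open $U\subseteq B$. Hence $\bigcup_nE_n$ is dense.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

\begin{claim}\label{cl:discrete}
Every $\sigma$-discrete set $F\subseteq Y\cup Z$ is nowhere dense.
\end{claim}

\begin{proof}[Proof of the claim]
By Lemma \ref{lm:bow}(b), $F$ is $\sigma$-discrete in the product topology. Thus $F\cap Z$ is meager in $Z$, hence nowhere dense. As $Y$ consists of countably many lines, the projection $A$ of $F\cap Y$ to $B$ is $\sigma$-discrete. So $A$ is meager, hence nowhere dense, and $F\cap Y\subseteq A\times C$ is nowhere dense as well.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

By Claim \ref{cl:select}, $T$ is $D$-separable, and $Y$ and $T\cup Y$ are $NWD$-separable. The other positive assertions hold because $T$ is $\sigma$-discrete and $Y$ is meager.

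By Claim \ref{cl:discrete}, neither $Y$ nor $Y\cup Z$ is $d$-separable. Since $Y$ is dense in $T\cup Y$, the latter is not $D$-separable. By hypothesis $Z$ is not $nwd$-separable, so neither $T\cup Z$ nor $Y\cup Z$ is $NWD$-separable.
\end{proof}

\section{The main theorem - a construction from CH}\label{ch}

Recall that a \emph{Luzin space} is an uncountable space with no uncountable nowhere dense subset. A space is \emph{left-separated in type $\oo$} if it has a well-ordering of type $\oo$ whose initial segments are closed. The next lemma is the construction of \cite{DTW}, performed with an extra coordinate.

\begin{lemma}[CH]\label{lm:ch}
There are a space $B$ and a function $f:B\to C\setminus Q$ such that
\begin{enumerate}[(i)]
\item $B$ is first-countable, $0$-dimensional and left-separated in type $\oo$, and its countable subsets are nowhere dense;
\item the graph of $f$ is a dense Luzin subspace of $B\times C$.
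\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mc K$ be the set of nonempty closed nowhere dense subsets of $C$, with the Pixley--Roy topology: a local base at $K$ consists of the countably many sets
$$[K,U]=\{L\in\mc K:K\subseteq L\subseteq U\},\qquad U\supseteq K\text{ clopen in }C.$$
These sets are open, since $L\in[K,U]$ implies $[L,U]\subseteq[K,U]$. They are also closed. Indeed, if $L\not\subseteq U$ then $[L,C]$ misses $[K,U]$. If $K\not\subseteq L$, take a clopen $V\supseteq L$ with $K\not\subseteq V$; then $[L,V]$ misses $[K,U]$. As $\bigcap_U[K,U]=\{K\}$, the space $\mc K$ is first-countable, $0$-dimensional and Hausdorff.

Every countable $\mc A\subseteq\mc K$ is nowhere dense. For given $[K,U]$, the Baire category theorem provides $x\in U\setminus\bigcup\mc A$, and then $[K\cup\{x\},U]\subseteq[K,U]$ misses $\mc A$.

\begin{claim}\label{cl:baire}
$\mc K\times C$ is a ccc Baire space.
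\end{claim}

\begin{proof}[Proof of the claim]
Basic sets $[K,U]\times I_n$ and $[L,U]\times I_n$ always meet, as $K\cup L$ shows. There are only countably many pairs $(U,n)$, so the space is ccc.

Let $O$ be nonempty and open, and let $N_n$ be nowhere dense for $n<\omega$. Choose a decreasing sequence of sets $[K_n,U_n]\times J_n\subseteq O\setminus N_n$, with $J_n$ nonempty and clopen. Since $K_n$ is nowhere dense, we can shrink $U_n$ at step $n$ so that $I_n\not\subseteq U_n$ and the $U_n$ decrease. The closed set $L=\bigcap_nU_n$ contains every $K_n$, because the $K_n$ increase, and it contains no $I_n$. So $L\in\mc K$, and for $r\in\bigcap_nJ_n$ we have $(L,r)\in O\setminus\bigcup_nN_n$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

By CH, $\mc K\times C$ has a base $\{O_\alpha:\alpha<\oo\}$ of nonempty sets. By ccc, each nowhere dense set misses a dense union of countably many $O_\alpha$. So, by CH again, there are nowhere dense sets $\{N_\alpha:\alpha<\oo\}$ such that every nowhere dense set is contained in one of them. Using Claim \ref{cl:baire}, recursively pick $(b_\alpha,r_\alpha)\in O_\alpha$ outside the meager set
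$$\bigcup_{\beta<\alpha}N_\beta\ \cup\ \bigl(\overline{\{b_\beta:\beta<\alpha\}}\times C\bigr)\ \cup\ (\mc K\times Q).$$
Let $B=\{b_\alpha:\alpha<\oo\}$ and $f(b_\alpha)=r_\alpha$. The graph of $f$ is dense in $\mc K\times C$ and meets each $N_\beta$ in a countable set, which gives (ii). The space $B$ is left-separated by its enumeration and is dense in $\mc K$, which gives (i).
\end{proof}

We can now prove the main theorem of \cite{SSS}.

\begin{theorem}\label{tm:main}
Under CH, and hence consistently, there is a first-countable, $0$-dimensional Hausdorff space $X$ of size $\oo$, left-separated in type $\oo$, which splits into three uncountable dense subspaces $Z$, $T$ and $Y$ such that
\begin{enumerate}[(1)]
\item $T$ is $D$-separable;
\item $Y$ is $NWD$-separable and not $d$-separable;
\item $Z$ is Luzin and not $nwd$-separable;
\item $T\cup Z$ is $d$-separable and not $NWD$-separable;
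\item $Y\cup Z$ is $nwd$-separable, and neither $d$-separable nor $NWD$-separable;
\item $T\cup Y$ is $d$-separable and $NWD$-separable, and not $D$-separable.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $B$ and $f$ from Lemma \ref{lm:ch}, and let $Z$ be the graph of $f$. If $A\subseteq B$ is nowhere dense, then so is $Z\cap(A\times C)$, and hence $A$ is countable. Together with (i) and (ii), this shows that in both $B$ and $Z$ the nowhere dense sets are exactly the countable ones. Thus $B$ is crowded, and meager sets are nowhere dense in both spaces. Proposition \ref{pr:main} now provides $X$, and $Z$ remains Luzin by Lemma \ref{lm:bow}(a).

It remains to left-separate $X$. The projection $X\to B$ is continuous and has countably infinite fibers. Order the fibers according to the left-separating order of $B$, and order each fiber in type $\omega$. The resulting order has type $\oo$. Each proper initial segment is the union of a finite set and the preimage of an initial segment of $B$, so it is closed.
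\end{proof}

\section{Examples without CH}\label{more}

Some hypothesis is needed in Theorem \ref{tm:main}, since under $MA+\neg CH$ there is no crowded Luzin space \cite{Ku}. However, CH was used only through Lemma \ref{lm:ch}, and trees give other choices of $B$.

Let $B$ be a tree in which every node has exactly $\omega$ immediate successors. Give it the topology generated by the cones $B_s=\{t:t\ge s\}$ and their complements. Removing from $B_s$ the cones of finitely many immediate successors of $s$ gives a local base at $s$. So $B$ is crowded, first-countable, $0$-dimensional and Hausdorff, and the cones form a $\pi$-base. For a nowhere dense $N\subseteq B\times C$, put
$$G(N,n)=\{s\in B: B_s\times J\text{ misses $N$ for some nonempty open }J\subseteq I_n\}.$$
This set is upward closed and contains an extension of every node. Moreover,
\begin{equation}\label{eq:proj}
\text{if }s\in\bigcap_nG(N,n),\text{ then the projection of $N\cap(B_s\times C)$ to $C$ is nowhere dense.}
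\end{equation}

A \emph{Luzin set} is an uncountable subset of $C$ meeting each nowhere dense subset of $C$ in a countable set.

\begin{theorem}\label{tm:suslin}
If there are a Suslin tree and a Luzin set, then the conclusion of Theorem \ref{tm:main} holds.
\end{theorem}

\begin{proof}
We verify the conclusion of Lemma \ref{lm:ch}. Let $B$ be a normal Suslin tree, so that each node has $\omega$ immediate successors and has extensions on all higher levels \cite[Chapter 9]{Je}. Countable subsets of $B$ have bounded height, so they are nowhere dense. Listing $B$ level by level left-separates it in type $\oo$.

Close a Luzin set under finite changes of coordinates and remove $Q$. The result is a Luzin set $L$ meeting each $I_n$ in an uncountable set. Choose an injection $f:B\to L$ which sends the $n$th immediate successor of each node into $I_n$. Its graph $Z$ is dense.

Let $N\subseteq Z$ be nowhere dense. Each $G(N,n)$ contains a maximal antichain of $B$, which is countable, so some level of $B$ lies in all the sets $G(N,n)$. For $s$ on this level, $N\cap(B_s\times C)$ is countable by \eqref{eq:proj}, because $f$ is an injection into $L$. Only countably many nodes lie on or below this level, so $N$ is countable.
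\end{proof}

Uncountably many generically added Cohen reals form a Luzin set, and adding one Cohen real adds a Suslin tree \cite{Sh}. So Theorem \ref{tm:suslin} applies after adding any uncountable number of Cohen reals, and the continuum can be arbitrarily large.

The last question in \cite[Section 4]{SSS} asks for a ZFC space which is $d$-separable and $NWD$-separable without being $D$-separable. The subspace $T\cup Y$ of the next example is such a space.

\begin{example}
In ZFC, there is a first-countable, $0$-dimensional Hausdorff space of size $\mathfrak c$ with a partition into dense subspaces $Z$, $T$ and $Y$ satisfying (1)--(6) of Proposition \ref{pr:main}.
\end{example}

\begin{proof}
Let $B=\omega^{<\oo}$. Countable chains in $B$ have upper bounds, so meager subsets of $B$ are nowhere dense.

List the meager $F_\sigma$ subsets of $C$ as $\{M_a:a\in\omega^\omega\}$. Call $a\in\omega^\omega$ a \emph{block} of $s\in B$ if $t^\frown a\subseteq s$ for some $t$. Each $s$ has only countably many blocks, so we can pick
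$$f(s)\in C\setminus\Bigl(Q\cup\bigcup\{M_a:a\text{ is a block of }s\}\Bigr),$$
with $f(s)\in I_n$ whenever $s$ has last term $n$. The graph $Z$ of $f$ is then dense.

Let $N=\bigcup_kN_k$, where each $N_k\subseteq Z$ is nowhere dense, and let $s\in B$. Extend $s$ to some $t\in\bigcap_{k,n}G(N_k,n)$. By \eqref{eq:proj}, the projection of $N\cap(B_t\times C)$ to $C$ is contained in some $M_a$. But $f(u)\notin M_a$ for all $u\supseteq t^\frown a$, so $N$ misses $B_{t^\frown a}\times C$. Thus $N$ is nowhere dense, and Proposition \ref{pr:main} applies.
\end{proof}

A Luzin set exists under the hypotheses of both Theorem \ref{tm:main} and Theorem \ref{tm:suslin}. We do not know whether it is enough.

\begin{question}
Does the existence of a Luzin set imply the conclusion of Theorem \ref{tm:main}?
\end{question}

\end{document}
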